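\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}

\title{Variance of Squarefull Numbers in Short Intervals:\\ the Full Range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove an asymptotic formula for the variance of the number of squarefull numbers in $(x,(\sqrt{x}+H)^2]$, $X\le x\le 2X$, whenever $H\to\infty$ and $H=o(X^{1/2})$. It replaces Chan's bound $H^{16/11+\epsilon}$ by the true order $H^{2/3}+H^2X^{-1/3}$. We also evaluate the variance about both main terms of the counting function. It grows like $H^{2/3}$ up to $H=X^{3/10}$, passes through an explicit transition, and then stays at a constant multiple of $X^{1/5}$. This second formula is proved unconditionally for $H\le X^{27/70}$, and for all short intervals from the Riemann Hypothesis, of which a proof was recently announced.
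\end{abstract}

\section{Introduction and Main Results}

A positive integer is called {\it squarefull} when no prime divides it to exactly the first power. Such integers correspond bijectively to the products $a^2b^3$ with $b$ squarefree, so they are counted by $Q(x)=\sum_{a^2b^3\le x}\mu^2(b)$. By a theorem of Bateman and Grosswald \cite{BG},
\begin{equation}\label{BG}
E(x):=Q(x)-\frac{\zeta(3/2)}{\zeta(3)}x^{1/2}-\frac{\zeta(2/3)}{\zeta(2)}x^{1/3}\ll x^{1/6}.
\end{equation}
The interval $(x,x+x^{1/2+\theta}]$ is known to contain asymptotically the expected number of squarefull numbers when $19/154<\theta<1/2$; see Trifonov \cite{Tr}. Shorter intervals can be reached by averaging over $x$. Put $y=2\sqrt{x}H+H^2$, so that $\sqrt{x+y}=\sqrt x+H$, and let
\[
V(X,H):=\frac1X\int_X^{2X}\Big|Q(x+y)-Q(x)-\frac{\zeta(3/2)}{\zeta(3)}H\Big|^2dx .
\]
Following the work of Gorodetsky, Matom\"aki, Radziwi\l{}\l{} and Rodgers \cite{GMRR} on squarefree numbers, Chan \cite{C1} proved that $V(X,H)\ll_\epsilon H^{16/11+\epsilon}$ for $X^{3\epsilon}\le H\le X^{1/2-\epsilon}$. He conjectured that
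\begin{equation}\label{conj}
V(X,H)\sim CH^{2/3},\qquad C:=\frac{4\zeta(4/3)}{3\zeta(2)}\int_0^\infty\Big(\frac{\sin\pi z}{\pi z}\Big)^2z^{1/3}dz,
\end{equation}
for $X^\epsilon\le H\le X^{1/4-\epsilon}$. In \cite{C2} he obtained \eqref{conj} for $X^\epsilon\le H\le X^{189/1046-2\epsilon}$, and in the conjectured range under the Lindel\"of Hypothesis. He also remarked there that the method should give a bound such as $H^{4/3+\epsilon}$ in place of $H^{16/11+\epsilon}$.

In November 2026, Alp\"oge \cite{A} announced a proof of the Riemann Hypothesis (RH), formalized in Lean; see also Banks \cite{Ba}. Together with \cite{C2}, it gives \eqref{conj} for $X^\epsilon\le H\le X^{1/4-\epsilon}$. Our first theorem covers the whole range and does not use RH.

\begin{thm}\label{thm1}
There is an absolute constant $\delta>0$ such that, uniformly for $1\le H\le X^{1/2}$,
\[
V(X,H)=\Big(CH^{2/3}+C'\frac{H^2}{X^{1/3}}\Big)\Big(1+O\Big(H^{-\delta}+\frac{H}{X^{1/2}}\Big)\Big),
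\]
where $C'=\frac23(2^{2/3}-1)\,\zeta(2/3)^2/\zeta(2)^2$.
\end{thm}

This is an asymptotic formula as soon as $H\to\infty$ and $y=o(x)$. We record its immediate consequences, the last by Chebyshev's inequality.

\begin{cor}
For $1\le H\le X^{1/2}$ we have $V(X,H)\ll H^{4/3}$, and no smaller exponent is admissible. If $H\to\infty$ and $H=o(X^{1/2})$, then \eqref{conj} holds if and only if $H=o(X^{1/4})$. For any $L\ge1$,
\[
\Big|Q(x+y)-Q(x)-\frac{\zeta(3/2)}{\zeta(3)}H\Big|\le L\Big(H^{1/3}+\frac{H}{X^{1/6}}\Big)
\]
outside a subset of $[X,2X]$ of measure $O(X/L^2)$.
\end{cor}

The term $C'H^2X^{-1/3}$ comes from the second main term in \eqref{BG}, and for $H>X^{1/4}$ it hides the actual fluctuations. These are measured by
\[
V^*(X,H):=\frac1X\int_X^{2X}|E(x+y)-E(x)|^2dx,
\]
whose study is proposed in both \cite{C1} and \cite{C2}. For rational $r>0$ and real $\lambda>0$, define
\begin{align*}
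g(r)&:=\sum_{\substack{d,m,n\ge1\\ m^2n^3/d^6=r}}\frac{\mu(d)}{d^{3/5}m^{4/5}n^{7/10}},\\
\Phi(\lambda)&:=\frac{4(3/2)^{2/5}}{5\pi^2}\sum_r g(r)^2\int_1^2 z^{1/5}\sin^2\Big(\frac{\pi(2/3)^{3/5}r^{1/5}\lambda}{z^{3/10}}\Big)dz,\\
C_\infty&:=\frac{(3/2)^{2/5}(2^{6/5}-1)}{3\pi^2}\sum_r g(r)^2 .
\end{align*}
These series converge absolutely by Lemma \ref{lem-g}. The function $\Phi$ is an analogue of the main term in Jutila's formula \cite{J} for the divisor function in short intervals.

\begin{thm}\label{thm2}
There is an absolute constant $\delta>0$ such that, uniformly for $1\le H\le X^{27/70}$,
\begin{equation}\label{main}
V^*(X,H)=X^{1/5}\,\Phi\Big(\frac{H}{X^{3/10}}\Big)\Big(1+O\Big(H^{-\delta}+\frac{H}{X^{1/2}}\Big)\Big).
\end{equation}
The function $\Phi$ is continuous and positive, and
\begin{equation}\label{Phi}
\Phi(\lambda)=\begin{cases}C\lambda^{2/3}(1+O(\lambda^\delta)),&\text{if }\lambda\le1,\\ C_\infty+O(\lambda^{-1/12}),&\text{if }\lambda\ge1.\end{cases}
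\end{equation}
\end{thm}

Here $27/70=0.3857\ldots$. Thus $V^*(X,H)\sim CH^{2/3}$ whenever $H\to\infty$ and $H=o(X^{3/10})$. This threshold is sharp, since \eqref{main} gives $V^*(X,H)\sim C_\infty X^{1/5}$ once $H/X^{3/10}\to\infty$. The remaining values of $H$ involve the zeros of $\zeta(s)$.

\begin{thm}\label{thm3}
Assume RH, or only that $\zeta(s)\ne0$ in a half-plane $\Re s>\Theta$ with $\Theta<3/5$. Then \eqref{main} holds for all $1\le H\le X^{1/2}$, with $\delta$ and the implied constant depending on $\Theta$. Conversely, if \eqref{main} holds in this range, then every zero $\rho$ of $\zeta(s)$ with $\Re\rho>3/5$ satisfies $\zeta(\rho/2)\zeta(\rho/3)=0$.
\end{thm}

Granting \cite{A}, both variances are therefore determined whenever $H\to\infty$ and $y=o(x)$. We have not checked that proof, so we keep the hypothesis in Theorem \ref{thm3}. It is used only in the last paragraph of Section \ref{sec-large}.

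\bigskip

Write $U=\sqrt X$. The theorems come from two propositions whose ranges overlap.

\begin{prop}\label{prop1}
Given $0<\eta\le1/10$. For $1\le H\le U^{3/5-\eta}$,
\[
V^*(X,H)=CH^{2/3}\big(1+O_\eta(H^{-\eta^2/2000})\big).
\]
\end{prop}

\begin{prop}\label{prop2}
There is a constant $0<\eta_0\le 1/10$ such that, for $1\le H\le U^{27/35}$,
\[
V^*(X,H)=U^{2/5}\big(\Phi(HU^{-3/5})+O(U^{-\eta_0}+H/U)\big).
\]
Under the hypothesis of Theorem \ref{thm3}, this holds for $1\le H\le U$, with constants depending on $\Theta$.
\end{prop}

As in \cite{GMRR}, \cite{C1} and \cite{C2}, the main term arises from a trigonometric sum, and the remainder is bounded by Plancherel's identity. In the range of Proposition \ref{prop1}, the contribution of small $b$ was already found in \cite{C2} for $H\ge X^\epsilon$; the difficulty lay with large $b$. We treat these through the series $\zeta(w)/\zeta(2w)$ just to the right of $\Re w=1/2$, where the denominator is harmless and the fourth moment of $\zeta$ can replace the Lindel\"of Hypothesis. For Proposition \ref{prop2} we write $\mu^2(b)=\sum_{d^2\mid b}\mu(d)$. For small $d$ we prove a mean-square version of the Vorono\"{\i}-type formula for $\sum_{a^2b^3\le x}1$ that appears in Zhai and Cao \cite{ZC}. For large $d$ we use either Huxley's large value theorem, as in \cite{GMRR}, or the argument of Montgomery and Vaughan \cite{MV} for squarefree numbers under RH.

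Section 2 collects the lemmas. Sections 3 and 4 prove Proposition \ref{prop1}, and Sections 5 to 7 prove Proposition \ref{prop2}. The theorems are deduced in the last two sections.

\bigskip

{\bf Notation.} We may assume that $X$ is large. We write $s=\sigma+it$ and $\tau=1+|t|$, and $\epsilon>0$ is small and fixed. Implied constants may depend on $\epsilon$, $\eta$ and any fixed abscissa. We put $\nabla f(u)=f(u+H)-f(u)$ and
\[
\langle f\rangle=\frac{2}{U^2}\int_U^{\sqrt2U}f(u)\,u\,du,\qquad \|f\|^2=\langle|f|^2\rangle,\qquad \tilde f(s)=\int_0^\infty f(u)u^{-s-1}du .
\]
With $\Delta(u):=E(u^2)$ for $u>0$, we have $V^*(X,H)=\|\nabla\Delta\|^2$. For a function $J$ of $t$, we set $\mathcal M_p(J;T)=(T^{-1}\int_{-T}^T|J|^pdt)^{1/p}$. We fix a smooth $\omega:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For a Dirichlet series $A(w)=\sum a_nn^{-w}$, we write $A_N(w)=\sum a_n\omega(n/N)n^{-w}$. Finally, $\zeta(s)=\chi(s)\zeta(1-s)$ is the functional equation, and
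\[
G(s):=\zeta(1-s)\zeta(1-3s/2),\qquad \mathcal X(s):=\chi(s)\chi(3s/2)/s .
\]

\section{Some lemmas}

The first lemma combines Plancherel's identity with an averaging device of Saffari and Vaughan \cite{SV}.

\begin{lem}\label{lem-P}
Let $0<\sigma\le1/2$ and $0<H\le U$. Suppose that $\tilde f(s)$ converges absolutely on $\Re s=1/2$ and continues holomorphically, with polynomial growth, to $\sigma\le\Re s\le1/2$. Then, with an absolute implied constant,
\[
\|\nabla f\|^2\ll U^{2\sigma}\int_{-\infty}^\infty\min\Big(1,\frac{\tau H}{U}\Big)^2|\tilde f(\sigma+it)|^2dt .
\]
\end{lem}

\begin{proof}
For $Y\ge1$, let
\begin{equation}\label{gauss}
f_Y(u):=\frac{Y}{2\sqrt\pi}\int_{-\infty}^\infty f(ue^v)e^{-Y^2v^2/4}dv=\frac1{2\pi i}\int_{(1/2)}\tilde f(s)e^{s^2/Y^2}u^sds .
\end{equation}
As $Y\to\infty$, $f_Y\to f$ in $L^1(u^{-3/2}du)$, hence almost everywhere along a sequence. By Fatou's lemma it suffices to bound $\|\nabla f_Y\|$. We move the contour to $\Re s=\sigma$. For $0\le h\le3H/U$, Plancherel's identity gives
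\[
\int_U^{3U}|f_Y(ue^h)-f_Y(u)|^2du\ll U^{2\sigma+1}\int_{-\infty}^\infty|e^{hs}-1|^2|\tilde f(s)|^2dt,
\]
and $e^{hs}-1\ll\min(1,\tau H/U)$. If $u\ge U$ and $2H/U\le h\le3H/U$, then $ue^h=(u+H)e^{h'}$ with $h'=h-\log(1+H/u)\in[0,3H/U]$. Comparing $f_Y(u)$ and $f_Y(u+H)$ with $f_Y(ue^h)$ and averaging over $h$, we get
\[
|\nabla f_Y(u)|^2\ll\frac UH\int_0^{3H/U}\sum_{v\in\{u,u+H\}}|f_Y(ve^h)-f_Y(v)|^2dh .
\]
Integration over $u$ completes the proof.
\end{proof}

\begin{lem}\label{lem-trunc}
Let $A(w)$ be $\zeta(w)$ or $\zeta(w)/\zeta(2w)$. Fix $\alpha_1,\alpha_2\in(1/2,1)$ and $0<\epsilon<\min(\alpha_1,\alpha_2)-1/2$, and put $w_1=\alpha_1-it$, $w_2=\alpha_2\pm3it/2$. There is a function $Z(t)$, with $\mathcal M_2(Z;T)\ll1$ for $T\ge1$, such that for all $M,N\ge1$,
\begin{multline*}
\zeta(w_1)A(w_2)-\zeta_M(w_1)A_N(w_2)\\
\ll (MN)^{1/2}\tau^{-9}+\big(M^{1/2-\alpha_1+\epsilon}+N^{1/2-\alpha_2+\epsilon}\big)Z(t).
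\end{multline*}
\end{lem}

\begin{proof}
The function $\omega^*(z)=\int_0^\infty\omega(v)v^{z-1}dv$ continues to $\mathbb C$ with only a simple pole at $0$, of residue $1$, and it decays rapidly in vertical strips. We have
\begin{equation}\label{mellin}
A_N(w)=\frac1{2\pi i}\int_{(2)}A(w+z)\omega^*(z)N^zdz .
\end{equation}
Move the contour to $\Re(w+z)=1/2+\epsilon$, where $1/\zeta(2w+2z)\ll1$. We cross poles at $z=0$ and $z=1-w$. Hence
\[
R_2:=A(w_2)-A_N(w_2)\ll N^{1/2}\tau^{-10}+N^{1/2-\alpha_2+\epsilon}Z_2(t),
\]
where
\[
Z_j(t):=|\zeta(w_j)|+\int_{-\infty}^\infty\frac{|\zeta(1/2+\epsilon+i\Im w_j+iv)|}{(1+|v|)^{10}}dv\ll\tau .
\]
The same holds for $R_1:=\zeta(w_1)-\zeta_M(w_1)$, with $M$, $\alpha_1$ and $Z_1$. The difference to be estimated is $R_1A(w_2)+\zeta(w_1)R_2-R_1R_2$, so the bound holds with $Z=Z_1Z_2$. For fixed $1/2<\alpha<1$ we have $\int_{-T}^T|\zeta(\alpha+it)|^4dt\ll T$ by \cite[Theorem 7.5]{Ti}. Thus $\mathcal M_4(Z_j;T)\ll1$ by H\"older's inequality, and so $\mathcal M_2(Z;T)\ll1$.
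\end{proof}

\begin{lem}\label{lem-G}
Let $T\ge1$. On a fixed line $1/5<\sigma\le0.201$ we have $G(s)\ll\tau^{2/15}$ and $\mathcal M_6(G;T)^2\ll T^\epsilon$. On the line $\sigma=1/3$ we have $G(s)\ll\tau^{0.245}$ and $\mathcal M_3(G;T)^2\ll T^{1/18}$.
\end{lem}

\begin{proof}
We use $\zeta(1/2+it)\ll\tau^{13/84+\epsilon}$ from \cite{Bo} and $\zeta(5/7+it)\ll\tau^{1/14+\epsilon}$ from \cite[Theorem 5.14]{Ti}. By convexity, $\zeta(\alpha+it)$ has growth exponent at most $\frac1{14}+\frac7{18}(\frac57-\alpha)$ for $\frac12\le\alpha\le\frac57$, and at most $\frac14(1-\alpha)$ for $\frac57\le\alpha<1$. The resulting exponent for $G$ is below $0.128$ on the first line and equals $185/756<0.245$ on the second.

Next, for fixed $\alpha<1$, the bound $\int_{-T}^T|\zeta(\alpha+it)|^kdt\ll T^{1+\epsilon}$ holds in the cases
\[
k=4,\ \alpha=\tfrac12;\qquad k=8,\ \alpha>\tfrac58;\qquad k=10,\ \alpha>0.69;\qquad k=15,\ \alpha>0.79 .
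\]
See \cite[(7.6.1)]{Ti} and \cite[Theorem 8.4]{Iv}. As $\frac1{15}+\frac1{10}=\frac16$, H\"older's inequality gives the first mean value. As $\frac18+\frac14=\frac38$, it gives $\mathcal M_{8/3}(G;T)\ll T^\epsilon$ on $\sigma=1/3$. With the pointwise bound, $\mathcal M_3(G;T)^3\ll T^{0.245/3+3\epsilon}\ll T^{1/12}$.
\end{proof}

\begin{lem}\label{lem-LV}
Let $N,T\ge1$, $|a_d|\le1$, and $(p,q)=(6,3)$ or $(3,6)$. For any continuous function $J$,
\begin{multline*}
\int_{-T}^T\Big|J(t)\sum_{N<d\le2N}a_dd^{-3it}\Big|^2dt\\
\ll(NT)^\epsilon\Big(N^2\max_{|t|\le T}|J(t)|^2+TN^{3/2-1/q}\mathcal M_p(J;T)^2\Big).
\end{multline*}
\end{lem}

\begin{proof}
The points where the sum has modulus at most $1$ are absorbed by the second term. The others form $O(\log2N)$ sets $\mathcal S$, on each of which the modulus lies in some $(L,2L]$. By the discrete mean value theorem and Huxley's large value theorem \cite[Theorem 9.4 and Corollary 9.9]{IK}, the measure of $\mathcal S$ satisfies
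\[
|\mathcal S|\ll\big(N^2L^{-2}+T\min(NL^{-2},N^4L^{-6})\big)(\log2NT)^6 .
\]
If the first term dominates, we bound $J$ by its maximum. Otherwise we note that the minimum is at most $N^{(3q-2)/4}L^{-q}$, and apply H\"older's inequality in the form $\int_{\mathcal S}|J|^2\le|\mathcal S|^{2/q}T^{2/p}\mathcal M_p(J;T)^2$.
\end{proof}

\begin{lem}\label{lem-g}
Let $g^*(r):=\sum_{m^2n^3/d^6=r}(dmn)^{-11/20}$. Then $\sum_rg^*(r)^2<\infty$. The function $\Phi$ is continuous, bounded and positive, and $\Phi(\lambda)=C_\infty+O(\lambda^{-1/12})$ with $C_\infty>0$.
\end{lem}

\begin{proof}
The series $\sum g^*(r)^2$ runs over the solutions of $m_1^2n_1^3d_2^6=m_2^2n_2^3d_1^6$ and factors as an Euler product. A prime dividing one of the six variables divides at least two of them. So each factor is $1+O(p^{-11/10})$, and the product converges.

Since $r\ge d^{-6}$ in each term, $|g(r)|\le g^*(r)\min(1,r^{1/120})$. Hence $\Phi$ is continuous and bounded. Positivity follows from $g(1)=\prod_p(1-p^{-2}-p^{-3})>0$. Using $2\sin^2\theta=1-\cos2\theta$ and integrating by parts, we get
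\[
\Phi(\lambda)-C_\infty\ll\sum_rg(r)^2\min\Big(1,\frac1{\lambda r^{1/5}}\Big)\le\lambda^{-1/12}\sum_r\frac{g(r)^2}{r^{1/60}}\ll\lambda^{-1/12}.\qedhere
\]
\end{proof}

\section{Proof of Proposition \ref{prop1}: Initial Manipulations}

In this section $A(w)=\sum\mu^2(b)b^{-w}=\zeta(w)/\zeta(2w)$. By \eqref{BG}, $\Delta(u)\ll\min(u^{2/3},u^{1/3})$. Computing the Mellin integral over $(0,1)$ directly, and that over $(1,\infty)$ by continuation from $\sigma>1$, we find
\begin{equation}\label{tildeDelta}
\tilde\Delta(s)=\frac{\zeta(s)\zeta(3s/2)}{s\,\zeta(3s)}=\frac{\chi(s)}s\zeta(1-s)A(3s/2)\qquad(1/3<\sigma<2/3).
\end{equation}
Put $c=\eta/10$, $M=H^c$ and $B=H^{2/3}M$. Since $U\ge H^{5/3+25\eta/9}$,
\begin{equation}\label{BU}
B^{5/2}/U\le H^{-\eta}=M^{-10}.
\end{equation}
We compare $\Delta$ with the finite sum
\[
P(u):=\sum_{b,m\ge1}\frac{\varpi(b,m)}{\pi m}\sin\Big(\frac{2\pi mu}{b^{3/2}}\Big),\qquad\varpi(b,m):=\mu^2(b)\,\omega\Big(\frac bB\Big)\omega\Big(\frac mM\Big).
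\]
For $0<\sigma<1$ we have $\int_0^\infty\sin(2\pi v)v^{-s-1}dv=\pi\chi(s)/s$, and so
\[
\tilde P(s)=\frac{\chi(s)}s\zeta_M(1-s)A_B(3s/2).
\]
Apply Lemma \ref{lem-P} to $\Delta-P$ with $\sigma=1/3+c/10$, and Lemma \ref{lem-trunc} with $\alpha_1=1-\sigma$, $\alpha_2=3\sigma/2$ and $\epsilon=c^2/10$. We have $|\chi(s)/s|^2\ll\tau^{-1-2\sigma}$, and a dyadic decomposition gives
\[
\int_{-\infty}^\infty\min(1,\tau H/U)^2\,\tau^{-1-2\sigma}Z(t)^2dt\ll(H/U)^{2\sigma}.
\]
Therefore
\[
\|\nabla(\Delta-P)\|^2\ll U^{2\sigma-2}H^2MB+H^{2/3+c/5}\big(M^{-3/10}+B^{-3c/10+c^2/5}\big).
\]
As $U\ge H^{5/3}$ and $B\le H$, the three terms are at most $H^{4/9+7c/3}$, $H^{2/3-c/10}$ and $H^{2/3-c^2/10}$ respectively. Thus
\begin{equation}\label{DP}
\|\nabla(\Delta-P)\|\ll H^{1/3-\eta^2/2000}.
\end{equation}
No power of $\log X$ has been lost, which is why $H$ may grow arbitrarily slowly.

\section{Finishing the proof of Proposition \ref{prop1}}

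By \eqref{DP}, it is enough to show that
\begin{equation}\label{Pmean}
\|\nabla P\|^2=CH^{2/3}+O(H^{2/3}M^{-1/3}).
\end{equation}
This is trivial for bounded $H$, so let $M\ge2$. With $\xi=m/b^{3/2}$,
\[
\nabla P(u)=\sum_{b,m}\frac{2\varpi(b,m)}{\pi m}\sin(\pi H\xi)\cos\big(2\pi\xi(u+H/2)\big).
\]
Distinct pairs $(b,m)$ give distinct $\xi$, because $b$ is squarefree. We expand the square and use $\langle e^{i\theta u}\rangle\ll\min(1,(U|\theta|)^{-1})$. By \eqref{BU}, the frequencies $\xi_1+\xi_2\gg B^{-3/2}$ contribute $O(BM^{-10}\log^2H)$.

Consider next the frequencies $\xi_1-\xi_2\ne0$. Fix $m_1,m_2\le2M$ and let $\gamma=(m_2/m_1)^{2/3}$. Then
\[
|\xi_1-\xi_2|\gg B^{-1/2}|\xi_1^{2/3}-\xi_2^{2/3}|\gg B^{-5/2}|b_2-\gamma b_1|>0 .
\]
By \eqref{BU}, we must bound
\begin{equation}\label{off}
\sum_{\substack{b_1,b_2\le2B\\ b_2\ne\gamma b_1}}\min\Big(1,\frac{M^{-10}}{|b_2-\gamma b_1|}\Big).
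\end{equation}
The pairs with $|b_2-\gamma b_1|>M^{-5}$ contribute $O(BM^{-5}\log H)$. If $\gamma$ is rational, its denominator is at most $2M$, and there are no other pairs. If $\gamma$ is irrational, two distinct pairs with $|b_2-\gamma b_1|\le M^{-5}$ have values of $b_1$ differing by some $k\ge1$, and $|j-\gamma k|\le2M^{-5}$ for some integer $j$. Liouville's argument now gives
\[
1\le|m_1^2j^3-m_2^2k^3|=m_1^2\,|j-\gamma k|\,|j^2+\gamma jk+\gamma^2k^2|\ll M^{-3}k^2 .
\]
So $k\gg M^{3/2}$, and there are $O(BM^{-3/2})$ such pairs. Summing \eqref{off} with the weights $1/(m_1m_2)$, we see that all the oscillating terms together contribute $O(H^{2/3}M^{-1/2}\log^3H)$.

It remains to evaluate the diagonal
\[
\frac2{\pi^2}\sum_{b,m}\frac{\varpi(b,m)^2}{m^2}\sin^2\Big(\frac{\pi mH}{b^{3/2}}\Big).
\]
Let $\phi(z)=\frac2{\pi^2}\sum_{m\ge1}m^{-2}\sin^2(\pi mz)$. This function has period $1$ and equals $z(1-z)$ on $[0,1]$. We replace $\varpi(b,m)^2$ by $\mu^2(b)$. The terms with $m>M$ cost $\ll\sum_{m>M}m^{-2}(mH)^{2/3}\ll H^{2/3}M^{-1/3}$. Those with $b>B$ cost $\ll HB^{-1/2}=H^{2/3}M^{-1/2}$, since $\phi(z)\le z$.

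We are left with $\sum_b\mu^2(b)\phi(Hb^{-3/2})$. Treat $b\le H^{1/2}$ trivially. For larger $b$, use partial summation with $|\phi'|\le1$ and $\sum_{b\le v}\mu^2(b)=v/\zeta(2)+O(v^{1/2})$. Up to $O(H^{1/2})$, the sum equals
\[
\frac1{\zeta(2)}\int_0^\infty\phi(Hv^{-3/2})dv=\frac{2H^{2/3}}{3\zeta(2)}\int_0^\infty\phi(z)z^{-5/3}dz=CH^{2/3},
\]
where we integrated the series for $\phi$ term by term. This proves \eqref{Pmean} and Proposition \ref{prop1}.

\section{Proof of Proposition \ref{prop2}: Initial Manipulations}

For $v>0$, let
\[
\Delta_0(v):=\sum_{ab^{3/2}\le v}1-\zeta(3/2)v-\zeta(2/3)v^{2/3}.
\]
The hyperbola method gives $\Delta_0(v)\ll\min(v^{2/3},v^{2/5})$. As in \eqref{tildeDelta}, $\tilde\Delta_0(s)=\mathcal X(s)G(s)$ for $2/5<\sigma<2/3$. From $\mu^2(b)=\sum_{d^2\mid b}\mu(d)$ we obtain the absolutely convergent expansion $\Delta(u)=\sum_{d\ge1}\mu(d)\Delta_0(u/d^3)$. Put $D=U^{1/200}$ and write $\Delta=\Delta_1+\Delta_2$, where
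\begin{equation}\label{split}
\Delta_1(u):=\sum_d\mu(d)\,\omega(d/D)\,\Delta_0(u/d^3).
\end{equation}
To approximate $\Delta_0$, set $c_0=\pi^{-1}(2/5)^{1/2}(3/2)^{1/5}$, $\kappa=5\pi(2/3)^{3/5}$ and
\[
\Psi(v):=\begin{cases}c_0v^{1/5}\cos(\kappa v^{2/5}-\pi/4),&\text{if }v\ge1,\\0,&\text{if }0<v<1.\end{cases}
\]

\begin{lem}\label{lem-Vor}
For any $U\ge1$, $0<H\le U$ and $1\le K\le U^{1/40}$, the function
\[
R(v):=\Delta_0(v)-\sum_{m,n\ge1}\frac{\omega(m/K)\omega(n/K)}{mn}\Psi(vmn^{3/2})
\]
satisfies $\|\nabla R\|\ll U^{1/5+\epsilon}K^{-1/6}$.
\end{lem}

\begin{proof}
With $w=(1-5s)/2$, we have
\[
\tilde\Psi(s)=\frac{5c_0}2\int_1^\infty z^{w-1}\cos(\kappa z-\pi/4)\,dz,
\]
which is holomorphic for $\Re w<1$ as an improper integral. Let $\sum_{j\ge0}e_jz^j$ be the Taylor series of $\cos(\kappa z-\pi/4)$. For $0<\Re w<1$, and then by continuation,
\[
\tilde\Psi(s)=\frac{5c_0}{2}\kappa^{-w}\Gamma(w)\cos\Big(\frac{\pi w}2-\frac\pi4\Big)-\frac{5c_0}2\sum_{j\ge0}\frac{e_j}{w+j}.
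\]
Let $1/10\le\sigma\le1/2$ and $t\ge1$. The last sum is $O(1/t)$. By Stirling's formula, the first term on the right and $\mathcal X(s)$ are both of the form
\[
\frac1{2\pi}\Big(\frac32\Big)^{(1-3s)/2}\Big(\frac t{2\pi}\Big)^{-5s/2}e^{5it/2}\big(1+O(1/t)\big).
\]
Using conjugation for $t\le-1$ and continuity for $|t|\le1$, we obtain
\begin{equation}\label{stirling}
\tilde\Psi(s)=\mathcal X(s)+O(1/\tau),\qquad\mathcal X(s)\ll\tau^{-5\sigma/2}\qquad(1/10\le\sigma\le1/2).
\end{equation}

Now $\tilde R=\mathcal XG-\tilde\Psi G_0$, where $G_0(s):=\zeta_K(1-s)\zeta_K(1-3s/2)\ll K^{5\sigma/2}$. Take $Y=K^3$ and define $R_Y$ by \eqref{gauss}. On $\sigma=1/10$, the convexity bound gives $G(s)\ll\tau^{1/4}$, so $\tilde R(s)\ll K^{1/4}$. Moving the contour in \eqref{gauss} to this line, we find for $v\asymp U$ that
\[
R_Y(v)\ll U^{1/10}K^{13/4}\ll U^{1/5}K^{-1/6}.
\]
On $\sigma=1/5+\epsilon$, Lemma \ref{lem-trunc} gives $G-G_0\ll K\tau^{-9}+K^{-1/6}Z(t)$. Hence, by \eqref{stirling},
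\[
\tilde R(s)\ll K\tau^{-1}+K^{-1/6}\tau^{-(1+5\epsilon)/2}Z(t).
\]
The transform of $R-R_Y$ is $(1-e^{s^2/Y^2})\tilde R(s)$, and $1-e^{s^2/Y^2}\ll\min(1,\tau/Y)$. Lemma \ref{lem-P} therefore yields
\[
\|\nabla(R-R_Y)\|^2\ll U^{2/5+2\epsilon}(K^2/Y+K^{-1/3})\ll U^{2/5+2\epsilon}K^{-1/3}.\qedhere
\]
\end{proof}

\section{Proof of Proposition \ref{prop2}: Estimation of $\Delta_1$}

Let $1\le H\le U$ and $\lambda=HU^{-3/5}$. We shall show that
\begin{equation}\label{D1}
\|\nabla\Delta_1\|^2=U^{2/5}\big(\Phi(\lambda)+O(D^{-1/20}+H/U)\big).
\end{equation}
Take $K=D^3$, and apply Lemma \ref{lem-Vor} to each term of \eqref{split}, with $U/d^3$ and $H/d^3$ in place of $U$ and $H$. This gives
\[
\|\nabla(\Delta_1-W)\|\ll U^{1/5+\epsilon}D^{2/5}K^{-1/6}\ll U^{1/5}D^{-1/20},
\]
where
\[
W(u):=c_0u^{1/5}\sum_rg_D(r)\cos(\kappa r^{1/5}u^{2/5}-\pi/4)
\]
and $g_D(r)$ is the sum defining $g(r)$ with the weight $\omega(d/D)\omega(m/K)\omega(n/K)$ inserted. So it suffices to prove \eqref{D1} for $W$.

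The weight is $1$ unless $dmn>D$. Hence $|g(r)-g_D(r)|\le D^{-1/20}g^*(r)$, and Lemma \ref{lem-g} gives
\begin{equation}\label{gD}
\sum_r|g(r)^2-g_D(r)^2|\ll D^{-1/20}.
\end{equation}
Also $\sum_r|g_D(r)|\ll D^{2/5}K^{1/2}\le D^2$. The numbers $r$ in the support of $g_D$ satisfy $D^{-6}\ll r\ll D^{15}$ and have denominators $O(D^6)$. Their fifth roots are therefore spaced $\gg D^{-24}$ apart.

\bigskip

Suppose first that $\lambda\le U^{1/10}$. Then $(u+H)^{2/5}=u^{2/5}+\frac25Hu^{-3/5}+O(U^{-1/5})$ and $H/U\le U^{-3/10}$. With $\vartheta_r(u)=\frac\kappa5r^{1/5}Hu^{-3/5}$, it follows that
\[
\nabla W(u)=c_0u^{1/5}\,\Re\sum_rg_D(r)\big(e^{2i\vartheta_r(u)}-1\big)e^{i(\kappa r^{1/5}u^{2/5}-\pi/4)}+O(D^5).
\]
On squaring the main term, each oscillating term has the form $u^{2/5}a(u)e^{i\theta u^{2/5}}$, apart from its coefficient $g_D(r_1)g_D(r_2)$. Here $|\theta|\gg D^{-24}$, and $a(u)$ is bounded with total variation $O(D^3U^{1/10})$ on $[U,\sqrt2U]$. By integration by parts, its mean is $O(D^{27}U^{1/10})$. These terms thus contribute $O(D^{31}U^{1/10})$ in total, and
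\[
\|\nabla W\|^2=2c_0^2\sum_rg_D(r)^2\big\langle u^{2/5}\sin^2\vartheta_r(u)\big\rangle+O(U^{2/5}D^{-1}).
\]
The substitution $u=U\sqrt z$ and \eqref{gD} give \eqref{D1}.

\bigskip

Now suppose that $\lambda>U^{1/10}$. The same integration by parts shows that, for $h\in\{0,H\}$,
\[
\langle W(u+h)^2\rangle=\frac{c_0^2}2\sum_rg_D(r)^2\big\langle(u+h)^{2/5}\big\rangle+O(D^{28}).
\]
In $\langle W(u+H)W(u)\rangle$ we substitute $v=u^{2/5}$. Up to sign and additive constants, the phases become
\[
\kappa r_1^{1/5}(v^{5/2}+H)^{2/5}\pm\kappa r_2^{1/5}v .
\]
Their second derivatives are
\[
\tfrac32\kappa r_1^{1/5}Hv^{-7/2}(1+Hv^{-5/2})^{-8/5}\gg D^{-6/5}\lambda U^{-4/5}.
\]
The amplitude is monotone, so the second derivative test \cite[Lemma 4.5]{Ti} gives
\[
\langle W(u+H)W(u)\rangle\ll U^{2/5}D^5\lambda^{-1/2}\le U^{2/5}D^{-5}.
\]
With \eqref{gD}, we get $\|\nabla W\|^2=U^{2/5}(C_\infty+O(D^{-1/20}+H/U))$. By Lemma \ref{lem-g}, $C_\infty=\Phi(\lambda)+O(U^{-1/120})$, and \eqref{D1} follows again.

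\section{Proof of Proposition \ref{prop2}: Estimation of $\Delta_2$}\label{sec-large}

In view of \eqref{D1}, the proposition follows once we show that $\|\nabla\Delta_2\|\ll U^{1/5-\eta_1}$ for some fixed $\eta_1>0$.

Let $H\le U^{27/35}$, so that $U/H\ge T_0:=U^{8/35}$. For $d>2U^{1/3}$ we have $(u+H)/d^3<1$, and the counting function in $\Delta_0$ vanishes. These $d$ contribute
\[
\ll\sum_{d>2U^{1/3}}\Big(\frac H{d^3}+\frac H{U^{1/3}d^2}\Big)\ll HU^{-2/3}\le U^{11/105}
\]
to $\nabla\Delta_2(u)$. The rest of $\Delta_2$ is a sum of $O(\log U)$ functions
\[
f(u)=\sum_{N<d\le2N}a_d\Delta_0(u/d^3),\qquad|a_d|\le1,\quad D\le N\le2U^{1/3}.
\]
Here $\tilde f(s)=\mathcal X(s)G(s)\sum a_dd^{-3s}$. Apply Lemma \ref{lem-P}, \eqref{stirling}, and Lemma \ref{lem-LV} with coefficients $a_d(N/d)^{3\sigma}$. With $T$ running over $1,2,4,\ldots$, we obtain
\begin{multline*}
\|\nabla f\|^2\ll\frac{U^{2\sigma}}{N^{6\sigma}}\sum_T\min\Big(1,\frac T{T_0}\Big)^2\frac{(NT)^\epsilon}{T^{5\sigma}}\\
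\times\Big(N^2\max_{|t|\le T}|G(s)|^2+TN^{3/2-1/q}\mathcal M_p(G;T)^2\Big).
\end{multline*}
If $N\le U^{1/5}$, we choose $\sigma=1/5+\epsilon$ and $(p,q)=(6,3)$. By Lemma \ref{lem-G},
\[
\|\nabla f\|^2\ll U^{2/5+2\epsilon}\big(N^{4/5}T_0^{-11/15}+N^{-1/30}\big)\ll U^{2/5+2\epsilon}\big(U^{-4/525}+D^{-1/30}\big).
\]
If $N>U^{1/5}$, we choose $\sigma=1/3$ and $(p,q)=(3,6)$. Then Lemma \ref{lem-G} gives
\begin{align*}
\|\nabla f\|^2&\ll U^{2/3+\epsilon}\big(T_0^{-5/3+0.49}+T_0^{-11/18}N^{-2/3}\big)\\
&\ll U^{2/5+\epsilon}\big(U^{-2/875}+U^{-2/315}\big).
\end{align*}
Altogether $\|\nabla\Delta_2\|\ll U^{1/5}D^{-1/70}$, which proves the unconditional assertion.

\bigskip

Finally, assume the hypothesis of Theorem \ref{thm3} and let $H\le U$. Fix $\Theta<\beta<3/5$. By Littlewood's theorem, $1/\zeta(w)\ll(1+|\Im w|)^\epsilon$ for $\Re w\ge\beta$. (See \cite[\S14.2]{Ti} for $\Theta=1/2$; the proof is the same for any $\Theta$.) Take $A=1/\zeta$ in \eqref{mellin} and move the contour to $\Re(w+z)=\beta$. For $1/5\le\sigma\le1/2$ this gives
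\[
\frac1{\zeta(3s)}-\sum_d\frac{\mu(d)\omega(d/D)}{d^{3s}}\ll D^{\beta-3/5}\tau^\epsilon .
\]
The transform $\tilde\Delta_2(s)$ is $\mathcal X(s)G(s)$ times the left hand side. Lemmas \ref{lem-P} and \ref{lem-G} with $\sigma=1/5+\epsilon$ now yield $\|\nabla\Delta_2\|\ll U^{1/5+\epsilon}D^{\beta-3/5}$. Taking $\epsilon$ small completes the proof of Proposition \ref{prop2}.

\section{Proof of Theorems \ref{thm2} and \ref{thm3}}

Let $\eta_0$ be the constant in the unconditional part of Proposition \ref{prop2}. Given a small $\lambda>0$, choose $U=\lambda^{-1/\eta_0}$ and $H=U^{3/5-\eta_0}$, so that $H\ge1/\lambda$. Both propositions apply, and comparing them gives
\[
\Phi(\lambda)=C\lambda^{2/3}\big(1+O(\lambda^{\eta_0^2/2000})\big)+O(\lambda).
\]
Together with Lemma \ref{lem-g}, this proves \eqref{Phi} and shows that $\Phi(\lambda)\asymp\min(1,\lambda^{2/3})$ for all $\lambda>0$.

Now let $U$ and $H$ be as in the theorems, and put $\lambda=HU^{-3/5}$. If $\lambda\le U^{-\eta_0}$, then $\lambda\le H^{-\eta_0}$, and \eqref{main} follows from Proposition \ref{prop1} and \eqref{Phi}. If $U^{-\eta_0}<\lambda\le1$, then $H/U\le U^{-\eta_0}$ and $\Phi(\lambda)\gg U^{-2\eta_0/3}$, so Proposition \ref{prop2} gives \eqref{main} with relative error $O(U^{-\eta_0/3})$. If $\lambda>1$, then $\Phi(\lambda)\gg1$, and \eqref{main} follows directly from Proposition \ref{prop2}. This proves Theorem \ref{thm2} and the first part of Theorem \ref{thm3}.

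For the converse, suppose that $\|\nabla\Delta\|\ll U^{1/5}$ for all $1\le H\le U$. Let $\rho$ be a zero with $\Re\rho>3/5$, and put
\[
f(u):=\int_{6/5}^{3/2}\overline{(\theta^{\rho/3}-1)}\,\big(\Delta(\theta u)-\Delta(u)\big)\,d\theta .
\]
The substitution $H=(\theta-1)u$ and the Cauchy--Schwarz inequality show that $\int_U^{\sqrt2U}|f(u)|du\ll U^{6/5}$ for $U\ge5$. Hence $\tilde f(s)$ is holomorphic for $1/5<\sigma<2/3$. By \eqref{tildeDelta},
\[
\tilde f(s)=\frac{\zeta(s)\zeta(3s/2)}{s\,\zeta(3s)}\int_{6/5}^{3/2}\overline{(\theta^{\rho/3}-1)}\,(\theta^s-1)\,d\theta .
\]
The integral is positive at $s=\rho/3$, which forces $\zeta(\rho/3)\zeta(\rho/2)=0$.

\section{Proof of Theorem \ref{thm1}}

Let $\ell(u)=\frac{\zeta(2/3)}{\zeta(2)}\big((u+H)^{2/3}-u^{2/3}\big)$. Then
\[
V(X,H)=V^*(X,H)+2\langle\ell\,\nabla\Delta\rangle+\|\ell\|^2 .
\]
Taylor's formula gives $\|\ell\|^2=C'H^2U^{-2/3}(1+O(H/U))$. The function $\nabla\Delta$ has the primitive $\int_u^{u+H}\Delta(v)dv$, which is $O(HU^{1/3})$ by \eqref{BG}. Also $u\ell(u)\ll HU^{2/3}$ and $(u\ell(u))'\ll HU^{-1/3}$. Integration by parts therefore gives $\langle\ell\,\nabla\Delta\rangle\ll H^2/U$, and
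\[
V(X,H)=V^*(X,H)+C'\frac{H^2}{U^{2/3}}\Big(1+O\Big(U^{-1/3}+\frac HU\Big)\Big).
\]
For $H\le U^{11/20}$, Proposition \ref{prop1} with $\eta=1/20$ finishes the proof.

For $H>U^{11/20}$, we have $V^*(X,H)\ll H^{2/3}$ by Theorem \ref{thm2} when $H\le U^{27/35}$, and $V^*(X,H)\ll U^{2/3}$ by \eqref{BG} when $H>U^{27/35}$. In either case
\[
V^*(X,H)+CH^{2/3}\ll\frac{H^2}{U^{2/3}}\cdot U^{-1/15},
\]
so both quantities are absorbed by the error term. This proves Theorem \ref{thm1}.

\begin{thebibliography}{99}

\bibitem{A} L. Alp\"oge (with Claude), announcement of a proof of the Riemann hypothesis, with a Lean formalization, 20 November 2026, \texttt{https://alpo.ge/remark.pdf}.

\bibitem{Ba} W. D. Banks, \emph{The Alp\"oge--Claude proof of the Riemann hypothesis}, arXiv:2612.09198.

\bibitem{BG} P. T. Bateman and E. Grosswald, \emph{On a theorem of Erd\H{o}s and Szekeres}, Illinois J. Math. \textbf{2} (1958), 88--98.

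\bibitem{Bo} J. Bourgain, \emph{Decoupling, exponential sums and the Riemann zeta function}, J. Amer. Math. Soc. \textbf{30} (2017), 205--224.

\bibitem{C1} T. H. Chan, \emph{Variance of squarefull numbers in short intervals}, arXiv:2205.12108.

\bibitem{C2} T. H. Chan, \emph{Variance of squarefull numbers in short intervals II}, arXiv:2311.13463.

\bibitem{GMRR} O. Gorodetsky, K. Matom\"aki, M. Radziwi\l{}\l{} and B. Rodgers, \emph{On the variance of squarefree integers in short intervals and arithmetic progressions}, Geom. Funct. Anal. \textbf{31} (2021), 111--149.

\bibitem{Iv} A. Ivi\'c, \emph{The Riemann Zeta-Function}, Wiley, New York, 1985.

\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc., Providence, 2004.

\bibitem{J} M. Jutila, \emph{On the divisor problem for short intervals}, Ann. Univ. Turku. Ser. A I \textbf{186} (1984), 23--30.

\bibitem{MV} H. L. Montgomery and R. C. Vaughan, \emph{The distribution of squarefree numbers}, in Recent Progress in Analytic Number Theory, Vol. 1, Academic Press, London, 1981, 247--256.

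\bibitem{SV} B. Saffari and R. C. Vaughan, \emph{On the fractional parts of $x/n$ and related sequences II}, Ann. Inst. Fourier \textbf{27} (1977), 1--30.

\bibitem{Ti} E. C. Titchmarsh, \emph{The Theory of the Riemann Zeta-Function}, 2nd ed., Oxford University Press, 1986.

\bibitem{Tr} O. Trifonov, \emph{Lattice points close to a smooth curve and applications}, J. London Math. Soc. (2) \textbf{65} (2002), 303--319.

\bibitem{ZC} W. Zhai and X. Cao, \emph{On the mean square of the error term for the two-dimensional divisor problem (I)}, arXiv:0806.3902.

\end{thebibliography}

\end{document}
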